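\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\hv}{h^{\vee}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Exceptional VOAs and a Weight Four Relation]{Exceptional Vertex Operator Algebras and a Weight Four Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Tuite's characterization of the level one Wess-Zumino-Witten models for Deligne's exceptional Lie algebras by the condition that the weight four quadratic Casimir vector lies in the Virasoro subalgebra. The proof applies four lowering operators to this one relation and then takes its zero mode. The original assumptions on the central charge and the Kac-Moody levels are not needed: without them there are exactly eight further solutions, at level $-1-\hv/6$. The differential equation for the partition function follows by taking a trace.
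\end{abstract}

\maketitle

\section{Introduction}
The weight one space of a Vertex Operator Algebra (VOA) $V$ with a one dimensional vacuum space is a Lie algebra $\g$. A non-degenerate invariant form on $V$ then gives a quadratic Casimir vector $\lambda^{(n)}$ in each weight $n$ \cite{Mat,T1}. Suppose that $\g\neq0$ and that $\lambda^{(4)}$ is a Virasoro descendant of the vacuum. Tuite's theorem \cite[Theorem 2.8]{T2} states that if the central charge is positive rational and the Kac-Moody levels are integral, then $V$ is the level one Wess-Zumino-Witten VOA for one of Deligne's exceptional Lie algebras $A_1,A_2,G_2,D_4,F_4,E_6,E_7,E_8$ \cite{D}. In this paper we prove this theorem directly from the commutation relations.

The argument of \cite{T1,T2} finds $\dim\g$ from a genus zero correlation function, reduces the central charge to 21 values, and matches these against the semisimple Lie algebras. It then uses Zhu's genus one theory \cite{Z} to obtain a differential equation, which shows that $\g$ generates $V$ (see also \cite{TV}). Maruoka, Matsuo and Shimakura \cite{MMS} give a second proof, for $C_2$-cofinite $V$. They establish a trace formula for four arbitrary elements of $\g$ and compare the same 21 cases with a table of minimal dimensions. They finish with the Dong-Mason integrability theorem, the rationality of the level one affine VOAs and the classification of their modules.

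Our proof has two steps. The first uses only the diagonal case of the quartic trace formula, which follows from the Leibniz rule. This case shows at once that $\g$ is simple, and on the coroot of the highest root it becomes a quadratic equation for the level with the root $k=1$. The list of 21 central charges therefore never arises. The second step uses the zero mode of the Casimir relation to show that only multiples of the vacuum are annihilated by all positive Kac-Moody modes, so that $\g$ generates $V$. This replaces both the genus one theory and the representation theory of affine VOAs. Beyond the basic VOA identities, we need only textbook facts on finite dimensional simple Lie algebras.

No assumption on the central charge or the levels enters, and so the result, Theorem \ref{theorem:main}, is stronger than the original. Section 3, which is not needed for its proof, recovers the differential equation of \cite[Theorem 2.6]{T2} and proves the converse. We do not treat the analogues for Griess algebras and higher weights that are also discussed in \cite{T2}.

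\section{Deligne's Exceptional Lie Algebras from a Weight Four Relation}
\subsection{Vertex Operator Algebras and Quadratic Casimirs}
We refer to \cite{FHL,LL} for background. Throughout, $V=\bigoplus_{n\geq0}V_n$ is a VOA of central charge $C\in\mathbb{C}$ with $\dim V_n<\infty$, $V_0=\mathbb{C}\vac$ and $d=\dim V_1>0$. We write $Y(v,z)=\sum_n v_nz^{-n-1}$, and $L_n=\omega_{n+1}$ for the conformal vector $\omega$. As in \cite{T2}, $V$ carries a non-degenerate invariant bilinear form with $\langle\vac,\vac\rangle=1$, the Li-Zamolodchikov (Li-Z) metric \cite{Li}. Distinct weight spaces are orthogonal for this form.

For $a\in V_1$ we have $\langle\vac,L_1a\rangle=\langle L_{-1}\vac,a\rangle=0$. Hence $a$ is primary and the adjoint of $a_m$ is $-a_{-m}$. The space $\g=V_1$ is a Lie algebra under $[a,b]=a_0b$. It has the non-degenerate symmetric invariant form $(a,b)=-\langle a,b\rangle$, for which $a_1b=(a,b)\vac$, and
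\begin{equation}
[a_m,b_n]=[a,b]_{m+n}+m(a,b)\delta_{m,-n},\qquad [a_m,L_n]=m\,a_{m+n}.\label{eq:comm}
\end{equation}
Thus $V$ is a module for the affine Kac-Moody algebra $\hat\g$.

Fix a basis $\{u^\alpha\}$ of $\g$ that is orthonormal for $(\,,)$. A repeated index $\alpha$ is always summed. Put
\begin{equation*}
\kappa^{(2)}=u^\alpha_{-1}u^\alpha\in V_2,\qquad \kappa^{(4)}=u^\alpha_{-3}u^\alpha\in V_4,\qquad \Omega a=[[a,u^\alpha],u^\alpha].
\end{equation*}
By invariance, the Killing form of $\g$ is $K(a,b)=(a,\Omega b)$. The Casimir vectors of \cite{T2} are $\lambda^{(n)}=-\kappa^{(n)}$. Hence $\lambda^{(4)}$ is a Virasoro descendant of the vacuum exactly when
\begin{equation}
\kappa^{(4)}=A\,L_{-2}^2\vac+B\,L_{-4}\vac\quad\text{for some }A,B\in\mathbb{C}.\label{eq:relation}
\end{equation}

\subsection{Constraints from Positive Modes}
We first compute the effect of four lowering operators on the three vectors in (\ref{eq:relation}), without assuming that relation.

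\begin{lemma}\label{lemma:table}
For $a\in\g$, the operators $a_2$, $a_3$, $L_2$ and $(a_1)^4$ act as follows:
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
 & \kappa^{(4)} & L_{-2}^2\vac & L_{-4}\vac\\ \hline
a_2 & \frac12(\Omega a)_{-2}\vac & 0 & 2a_{-2}\vac\\ \hline
a_3 & \Omega a+3a & 3a & 3a\\ \hline
L_2 & 3\kappa^{(2)} & (C+8)\omega & 6\omega\\ \hline
(a_1)^4 & \Tr_\g(\ad a)^4\,\vac & 6(a,a)^2\vac & 0\\ \hline
\end{array}
\end{equation*}
\end{lemma}

\textbf{Proof.}
By (\ref{eq:comm}) we have $a_2\kappa^{(4)}=[a,u^\alpha]_{-1}u^\alpha_{-1}\vac$. The tensor $[a,u^\alpha]\otimes u^\alpha$ is antisymmetric by invariance of the form. The product of the two modes may therefore be replaced by half their commutator, which gives $\frac12(\Omega a)_{-2}\vac$. Every other entry in the first three rows is obtained by commuting the operator to the right. For example, $a_3\kappa^{(4)}=[a,u^\alpha]_0u^\alpha+3(a,u^\alpha)u^\alpha$.

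For the last row we use the Leibniz rule. The successive commutators of $a_1$ with $L_{-2}$ are $a_{-1}$, $(a,a)$, $0$, and those with $L_{-4}$ are $a_{-3}$, $0$. This gives the entries $\binom42(a,a)^2\vac$ and $0$. The $j$-fold commutator of $a_1$ with $u^\alpha_{-3}$ is $((\ad a)^ju^\alpha)_{j-3}$, since the only possible central term is $(a,(\ad a)^2u^\alpha)=0$. Hence
\begin{equation*}
(a_1)^4\kappa^{(4)}=\sum_{j=0}^4\binom4j\big((\ad a)^ju^\alpha\big)_{j-3}(a_1)^{4-j}u^\alpha.
\end{equation*}
The terms with $j\le3$ vanish, because $a_1u^\alpha\in\mathbb{C}\vac$ and non-negative modes annihilate $\vac$. The remaining term is $((\ad a)^4u^\alpha,u^\alpha)\vac=\Tr_\g(\ad a)^4\,\vac$. \qed

\begin{theorem}\label{theorem:constants}
If (\ref{eq:relation}) holds then $A\neq0,\frac56,1$ and, for all $a,b\in\g$,
\begin{gather}
A(10-C)=12,\qquad B=3(A-1),\qquad \kappa^{(2)}=(12A-10)\omega,\label{eq:AB}\\
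d=(6A-5)C=\frac{C(5C+22)}{10-C},\label{eq:d}\\
K(a,b)=12(A-1)(a,b),\qquad \Tr_\g(\ad a)^4=6A(a,a)^2.\label{eq:traces}
\end{gather}
\end{theorem}

\textbf{Proof.}
The map $b\mapsto b_{-2}\vac$ is injective on $\g$, since $L_1b_{-2}\vac=2b$. The first two rows of the table thus give $\Omega=4B$ and $\Omega+3=3A+3B$, so that $B=3(A-1)$ and $\Omega=12(A-1)$. Together with the last row this proves (\ref{eq:traces}).

The third row gives $\kappa^{(2)}=\sigma\omega$ with $3\sigma=A(C+8)+6B$. Applying $a_1$ and $L_2$ to $\kappa^{(2)}=\sigma\omega$ gives $\Omega+2=\sigma$ and $d=\frac12\sigma C$ respectively. Hence $\sigma=12A-10$, and comparing the two expressions for $\sigma$ yields $A(10-C)=12$. This proves (\ref{eq:AB}) and (\ref{eq:d}) and shows that $A\ne0$. Finally, $A=\frac56$ would give $d=0$, and $A=1$ would give $d=C=-2$. \qed

\medskip
The formulas for $d$ and $K$ appear in \cite{T1,MMS}. The quartic identity is the diagonal case of \cite[Theorem 3.6]{MMS}.

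\subsection{Deligne's Exceptional Lie Algebras}
We recall two standard facts about a simple Lie algebra with highest root $\theta$ and dual Coxeter number $\hv$, e.g.\ \cite{Hum,Ka}. If $H$ is the coroot of $\theta$, then $K(H,H)=4\hv$, and $\beta(H)\in\{0,\pm1\}$ for every root $\beta\neq\pm\theta$. Since $\theta(H)=2$, the second fact gives
\begin{equation}
\Tr_\g(\ad H)^4-\Tr_\g(\ad H)^2=2(2^4-2^2)=24.\label{eq:24}
\end{equation}
The Kac-Moody level determined by the form $(\,,)$ is $k=\frac12(H,H)$.

\begin{theorem}\label{theorem:Deligne}
If (\ref{eq:relation}) holds then $\g$ is simple of type $A_1$, $A_2$, $G_2$, $D_4$, $F_4$, $E_6$, $E_7$ or $E_8$, and either
\begin{equation}
k=1,\quad C=\frac{2(5\hv-6)}{\hv+6},\qquad\text{or}\qquad k=-1-\frac{\hv}{6},\quad C=-2\hv-2.\label{eq:levels}
\end{equation}
\end{theorem}

\textbf{Proof.}
Since $A\neq1$, the Killing form is a non-zero multiple of $(\,,)$. By Cartan's criterion, $\g$ is an orthogonal sum of simple ideals. Suppose there were two of them, and choose $a$ in one and $b$ in the other with $(a,a)=(b,b)=1$. Then $(\ad(a+b))^4=(\ad a)^4+(\ad b)^4$, and taking traces gives $24A=6A+6A$. This contradicts $A\neq0$, so $\g$ is simple.

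Setting $a=b=H$ in (\ref{eq:traces}) gives $\hv=6(A-1)k$, and turns (\ref{eq:24}) into $24Ak^2-24(A-1)k=24$. That is,
\begin{equation}
(k-1)(Ak+1)=0.\label{eq:quadratic}
\end{equation}
If $k=1$ then $A=(\hv+6)/6$. If $Ak=-1$ then $k=-1-\hv/6$ and $A=6/(\hv+6)$. Since $C=10-12/A$, we obtain (\ref{eq:levels}). In both cases $d=(6A-5)C$ becomes Vogel's formula \cite{D}
\begin{equation}
(\hv+6)\,d-2(\hv+1)(5\hv-6)=0.\label{eq:Vogel}
\end{equation}

The five exceptional simple Lie algebras are all on the stated list, so it remains to test the three classical series. Writing $h=\hv$, we have
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|}
\hline
\g & d & \text{left side of (\ref{eq:Vogel})}\\ \hline
\mathfrak{sl}_{h},\ h\ge2 & h^2-1 & (h+1)(h-2)(h-3)\\ \hline
\mathfrak{so}_{h+2},\ h\ge3 & \frac12(h+1)(h+2) & \frac12(h+1)(h-6)^2\\ \hline
\mathfrak{sp}_{2h-2},\ h\ge3 & (h-1)(2h-1) & (h+3)(h-2)(2h-3)\\ \hline
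\end{array}
\end{equation*}
The only solutions are $\mathfrak{sl}_2$, $\mathfrak{sl}_3$ and $\mathfrak{so}_8$, of types $A_1$, $A_2$ and $D_4$. \qed

\medskip
Comparing second and fourth moments along a root, as in (\ref{eq:24}), is a familiar device in Venkov's theory of lattices and spherical designs \cite{V}. Pan and Zeng \cite{PZ} also arrive at the two levels in (\ref{eq:levels}). They start from the affine VOA of a simple Lie algebra and require a general invariant weight four vector to be annihilated by certain positive modes.

\subsection{Constraints from the Zero Mode}
For $v\in V_n$ let $o(v)=v_{n-1}$ denote the weight preserving mode. Applying $o$ to (\ref{eq:relation}) gives the following operator identity.

\begin{lemma}\label{lemma:zero}
If (\ref{eq:relation}) holds then, on $V$,
\begin{equation}
L_0\Big(L_0-\frac{C+2}{12}\Big)=\sum_{m\geq1}\Big(\frac{10-C}{12}\,m^2u^\alpha_{-m}u^\alpha_m-2L_{-m}L_m\Big).\label{eq:zero}
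\end{equation}
\end{lemma}

\textbf{Proof.}
The vertex operator of $v_{-j-1}w$ is the normally ordered product of $\frac1{j!}\partial_z^jY(v,z)$ and $Y(w,z)$. Since $\frac12\partial_z^2Y(a,z)=\sum_m\frac12(m+1)(m+2)a_mz^{-m-3}$, collecting the terms with indices $\pm m$ gives
\begin{align*}
o(\kappa^{(2)})&=u^\alpha_0u^\alpha_0+2\sum_{m\ge1}u^\alpha_{-m}u^\alpha_m,\\
o(\kappa^{(4)})&=u^\alpha_0u^\alpha_0+\sum_{m\ge1}(m^2+2)u^\alpha_{-m}u^\alpha_m.
\end{align*}
In the same way $o(L_{-4}\vac)=3L_0$ and
\begin{equation*}
o(L_{-2}^2\vac)=\sum_{m\le-2}L_mL_{-m}+\sum_{m\ge-1}L_{-m}L_m=L_0^2+2L_0+2\sum_{m\ge1}L_{-m}L_m.
\end{equation*}
Evaluating $o(\kappa^{(4)})-o(\kappa^{(2)})$ by means of (\ref{eq:relation}) and (\ref{eq:AB}), we find
\begin{equation*}
\sum_{m\ge1}m^2u^\alpha_{-m}u^\alpha_m=AL_0^2-(A-1)L_0+2A\sum_{m\ge1}L_{-m}L_m.
\end{equation*}
Now divide by $A=12/(10-C)$. \qed

\begin{theorem}\label{theorem:generation}
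If (\ref{eq:relation}) holds then $V$ is generated by $\g$ and is an irreducible $\hat\g$-module.
\end{theorem}

\textbf{Proof.}
Call $v\in V_n$ singular if $v\neq0$ and $a_mv=0$ for all $a\in\g$ and $m\geq1$. We claim that there is no singular vector of weight $n\geq1$.

Suppose that $v$ is one. For $m\geq1$, (\ref{eq:AB}) gives $(12A-10)L_m=\sum_{i+j=m}u^\alpha_iu^\alpha_j$. In each term the two factors commute and at least one has positive index. As $A\ne\frac56$, it follows that $L_mv=0$. The right side of (\ref{eq:zero}) therefore annihilates $v$, so that $C=12n-2\geq10$. But $C=10$ contradicts (\ref{eq:AB}), and $C>10$ gives $d<0$ in (\ref{eq:d}). This proves the claim.

Let $n\geq1$. A non-zero vector of $V_n$ orthogonal to all the spaces $a_{-m}V_{n-m}$, for $a\in\g$ and $m\geq1$, would be singular by invariance and non-degeneracy of the Li-Z metric. Hence these spaces span $V_n$, and by induction $\vac$ generates $V$ as a $\hat\g$-module.

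Lastly, a non-zero $\hat\g$-submodule is stable under $o(\kappa^{(2)})=(12A-10)L_0$ and so is graded. Its non-zero vectors of least weight are singular. It therefore contains $\vac$ and equals $V$. \qed

\medskip
Let $L_\g(k,0)$ denote the simple affine, or Wess-Zumino-Witten, VOA of level $k$ with the Sugawara conformal vector \cite{LL}. The last two theorems together give the main result.

\begin{theorem}\label{theorem:main}
Let $V=\mathbb{C}\vac\oplus V_1\oplus V_2\oplus\cdots$ be a VOA with a Li-Z metric and $V_1\neq0$. Suppose that $\lambda^{(4)}$ is a Virasoro descendant of the vacuum. Then $V\cong L_\g(k,0)$, where $\g$ is one of $A_1,A_2,G_2,D_4,F_4,E_6,E_7,E_8$ and $k=1$ or $k=-1-\hv/6$. If $C>0$ then $k=1$, and $C=1,2,\frac{14}5,4,\frac{26}5,6,7,8$ respectively.
\end{theorem}

\textbf{Proof.}
Theorem \ref{theorem:Deligne} gives $\g$, $k$ and $C$, with $C<0$ in the second case of (\ref{eq:levels}). By Theorem \ref{theorem:generation}, $V$ is an irreducible $\hat\g$-module of level $k$, and $a_m\vac=0$ for $m\geq0$. Hence there is a $\hat\g$-module isomorphism $V\cong L_\g(k,0)$ preserving the vacuum. It preserves all vertex operators, because both sides are generated by $\g$. It also preserves the conformal vector, because $12A-10=2(k+\hv)/k$ makes $\omega=\kappa^{(2)}/(12A-10)$ the Sugawara vector. \qed

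\section{The Partition Function and the Converse}
\subsection{The Differential Equation}
For a weight preserving operator $X$ write $T(X)=\Tr_V(Xq^{L_0-C/24})$, so that the partition function is $Z(q)=T(1)$. Put $\partial=q\frac{d}{dq}$ and $S_j=\sum_{m\geq1}m^jq^m/(1-q^m)$. The Eisenstein series, normalized as in \cite{T2}, are $E_2=-\frac1{12}+2S_1$ and $E_4=\frac1{720}+\frac13S_3$. We now show that \cite[Theorem 2.6]{T2} is the trace of (\ref{eq:zero}).

\begin{theorem}\label{theorem:deqn}
If (\ref{eq:relation}) holds then $Z(q)$ converges for $0<|q|<1$, and it is the only series of the form $q^{-C/24}(1+O(q))$ satisfying
\begin{equation}
\Big[\partial^2+2E_2\,\partial-\frac54C(C+4)E_4\Big]Z(q)=0.\label{eq:deqn}
\end{equation}
\end{theorem}

\textbf{Proof.}
If $X$ raises weights by $m\ge1$ and $X'$ lowers them by $m$, then $\Tr_{V_n}XX'=\Tr_{V_{n-m}}X'X$. Hence $(1-q^m)T(XX')=q^mT([X',X])$. In particular,
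\begin{equation*}
T(u^\alpha_{-m}u^\alpha_m)=\frac{q^m}{1-q^m}\,md\,Z,\qquad
T(L_{-m}L_m)=\frac{q^m}{1-q^m}\Big(2m\partial+\frac{C}{12}m^3\Big)Z.
\end{equation*}
Applying $T$ to (\ref{eq:zero}) and using $(10-C)d=C(5C+22)$ gives
\begin{equation*}
\Big(\partial+\frac C{24}\Big)\Big(\partial-\frac{C+4}{24}\Big)Z=\Big(\frac5{12}C(C+4)S_3-4S_1\partial\Big)Z,
\end{equation*}
which is (\ref{eq:deqn}). This equation expresses $n(n-\frac{C+2}{12})$ times the coefficient of $q^{n-C/24}$ in terms of earlier coefficients. We saw in the proof of Theorem \ref{theorem:generation} that $C\neq12n-2$ for $n\geq1$, so the solution is unique. By Theorem \ref{theorem:generation} and the Poincar\'e-Birkhoff-Witt theorem, $\dim V_n$ is at most the coefficient of $q^n$ in $\prod_{m\geq1}(1-q^m)^{-d}$. This gives convergence. \qed

\medskip
Cycling a mode around the trace is the standard device behind Zhu's reduction formula \cite{Z}. Equation (\ref{eq:deqn}) goes back to Mathur, Mukhi and Sen \cite{MaMuS}. For the levels $-1-\hv/6$ it is studied in \cite{AK}.

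\subsection{Existence}
We conclude by showing that the list in Theorem \ref{theorem:main} cannot be shortened. At level one this is known from \cite{MMS}, and for both levels one may compare \cite{PZ}. We use Okubo's theorem \cite{O} that $\Tr_\g(\ad a)^4$ is a constant multiple of $K(a,a)^2$ for $A_1$, $A_2$ and the five exceptional simple Lie algebras. The same holds for $D_4$, because on a Cartan subalgebra
\begin{equation*}
\sum_{1\le i<j\le4}\big((x_i+x_j)^4+(x_i-x_j)^4\big)=6\Big(\sum_{i=1}^4x_i^2\Big)^2.
\end{equation*}

\begin{theorem}
All sixteen VOAs of Theorem \ref{theorem:main} satisfy (\ref{eq:relation}).
\end{theorem}

\textbf{Proof.}
Here $k\neq0,-\hv$, so $V=L_\g(k,0)$ is a simple VOA with $V_1=\g$ and $L_1V_1=0$. It therefore has a Li-Z metric \cite{Li}. Put $A=1+\hv/(6k)$, so that $\Omega=2\hv/k=12(A-1)$ and (\ref{eq:quadratic}) holds. Evaluating Okubo's identity at $H$ by means of (\ref{eq:24}) then fixes its constant: $\Tr_\g(\ad a)^4=6A(a,a)^2$. By Lemma \ref{lemma:table}, the vector
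\begin{equation*}
N=\kappa^{(4)}-A\,L_{-2}^2\vac-3(A-1)L_{-4}\vac
\end{equation*}
is annihilated by $a_2$, $a_3$ and $(a_1)^4$ for all $a\in\g$. Since $[\g,\g]=\g$, it is annihilated by every $a_m$ with $m\geq2$.

These modes span an ideal in the Lie algebra of positive modes. They therefore vanish on the whole module that the positive modes generate from $N$, and the modes of index one commute on that module. Polarizing $(a_1)^4N=0$ now shows that every product of positive modes of total degree four annihilates $N$. Thus $N$ is orthogonal to $V_4$, and so $N=0$. \qed

\end{document}
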